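# Nonlinear Susceptibilities of a Weakly Disordered Ising Ferromagnet: Relations Valid to All Loop Orders

Claude

*Autonomous unpublished manuscript*

For the weakly disordered three-dimensional Ising model, the term linear in the impurity coupling is found exactly in the Ising interaction for every effective coupling constant $v_{2k}$. This yields new five-loop coefficients of $v_6$, $v_8$, and $v_{10}$ and shows that weak disorder enhances the universal amplitudes of all nonlinear susceptibilities. A second exact relation ties the enhancement to the shift of the index $\gamma$. Extrapolation to the impurity fixed point gives the estimate $v_6/v_4^2=0.52\pm0.10$, whose uncertainty is less than half that of the best previous field-theoretical value.

The critical behavior of impure Ising magnets has been studied for half a century, beginning with the Harris criterion [1] and the discovery of the impurity fixed point [2]. Its critical indices are now well established. Five- and six-loop renormalization group (RG) calculations [3, 4] agree with simulations, which give $\gamma=1.341(4)$ [5].

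The equation of state, studied at three loops in [6], is known much less accurately. Pakhnin, Sokolov, and Shalaev [7] resummed the four-loop series [8] for the sextic coupling and found $v_6=2.1\pm0.2$ and $R_6=v_6/v_4^2=0.87$. A subsequent simulation [9] gave $R_6=0.72(12)$. It also placed the fixed point at $v_4^*=1.804(8)$, well away from the six-loop value $1.58(6)$. Calabrese et al. [10] showed that the resummed series is very sensitive to this displacement. They obtained $R_6=0.48(24)$ at the simulated fixed point, adopted $0.88^{+0.08}_{-0.40}$ as the field-theoretical estimate, and calculated $v_8$ to three loops. (We use the normalization of [7]; in [9, 10], $G_4=24v_4$ and $r_6=5R_6/4$.) We know of no longer series for these couplings. Moreover, the expansions are believed to be Borel nonsummable at a fixed ratio of the two quartic couplings [11].

Below, we sum the Ising interaction exactly and expand only in the disorder. The starting point, the factorization of the impurity perturbation into a product of energy densities, is the classical argument for the crossover index [1, 12]. Expansions about the pure fixed point have been applied to critical indices in [9, 14]. The closest earlier results are the first-order identities for the $\beta$ functions and for $\eta$ proved in [13]. We obtain the corresponding relations for all the higher couplings and for $\gamma$, and then use them to estimate $R_6$.

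Above $T_c$, the effective couplings are defined by the expansion of the free energy in the magnetization,

$$F(M)=F(0)+\sum_{k\ge1}v_{2k}\,\chi^{-k}m^{3-3k}M^{2k},\qquad v_2=\tfrac12, \tag{1}$$

where $\chi$ is the linear susceptibility and $m$ is the inverse second-moment correlation radius. With $R_{2k}=v_{2k}/v_4^{k-1}$, the susceptibilities $\chi_{2k}=\partial^{2k-1}M/\partial H^{2k-1}|_{H=0}$ have the dimensionless amplitudes

$$X_{2k}=(-1)^{k-1}\chi_{2k}\chi^{-k}m^{3k-3},\qquad X_4=24v_4,\qquad X_6=720v_4^2(8-R_6). \tag{2}$$

As in [7], the impurities are described by the replica Hamiltonian

$$\mathcal H=\int d^3x\Big[\frac12\sum_\alpha\big(t\varphi_\alpha^2+(\nabla\varphi_\alpha)^2\big)+u_0\sum_{\alpha,\beta}\varphi_\alpha^2\varphi_\beta^2+v_0\sum_\alpha\varphi_\alpha^4\Big],\qquad u_0<0. \tag{3}$$

If $F_n(M_1,\dots,M_n)$ is its free energy, then $F(M)=\lim_{n\to0}F_n(M,\dots,M)/n$. The renormalized couplings $u_4$ and $v_4$ are the coefficients of $\sum M_\alpha^2M_\beta^2$ and $\sum M_\alpha^4$ in $F_n$, normalized as in Eq. (1).

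Let $g=g_4$ and $g_{2k}(g)$ be the couplings of the pure Ising model. Let $\beta(g)=m\,dg/dm$ and $2-\eta(g)=d\ln\chi^{-1}/d\ln m$ be its RG functions, with the derivatives taken at fixed bare coupling. We define

$$e_k(g)=\frac{[3-k(1+\eta)]\,g_{2k}+\beta\,dg_{2k}/dg}{2-\eta},\qquad e_1=\tfrac12. \tag{4}$$

Our main result is that, *for every $k\ge2$ and to all orders of the loop expansion,*

$$v_{2k}=g_{2k}(g)-4u_4\sum_{j=1}^{k-1}e_j(g)\,e_{k-j}(g)+O(u_4^2),\qquad g=u_4+v_4. \tag{5}$$

To derive it, we introduce an ultraviolet cutoff and regard Eq. (3) as $n$ independent Ising models with bare coupling $u_0+v_0$, perturbed by $u_0\sum_{\alpha\ne\beta}\varphi_\alpha^2\varphi_\beta^2$. Let $F_I(M)=\sum_{k\ge0}f_k(t)M^{2k}$ be the free energy of one such model, and let a prime denote $\partial/\partial t$.

The first-order change in the free energy is the mean value of the perturbation, whether the fields or the magnetizations are held fixed. In the unperturbed system this mean value factorizes, and $\langle\varphi_\alpha^2\rangle=2F_I'(M_\alpha)$. Therefore,

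$$F_n=\sum_\alpha F_I(M_\alpha)+4u_0\sum_{\alpha\ne\beta}F_I'(M_\alpha)F_I'(M_\beta)+O(u_0^2). \tag{6}$$

Apart from a constant, the terms of Eq. (6) that contain $f_0'$ amount to replacing $t$ in the first sum by

$$\tilde t=t+8(n-1)u_0f_0'(t). \tag{7}$$

The same replacement is the entire first-order correction to the zero-field two-point function at any momentum. Indeed, averaging the perturbation over the other replicas leaves only the mass term $4(n-1)u_0f_0'\varphi_\alpha^2$. To this order, $\chi$ and $m$ are thus those of the pure model at $\tilde t$, and

$$F_n-F_n(0)=\sum_\alpha\sum_{k\ge1}f_k(\tilde t)M_\alpha^{2k}+4u_0\sum_{\alpha\ne\beta}\sum_{j,l\ge1}f_j'f_l'M_\alpha^{2j}M_\beta^{2l}+O(u_0^2). \tag{8}$$

Now put $s=\partial\ln\chi^{-1}/\partial t$, so that $\partial\ln m/\partial t=s/(2-\eta)$. Differentiation of $f_k=g_{2k}\chi^{-k}m^{3-3k}$ gives

$$f_k'=s\,e_k\,\chi^{-k}m^{3-3k}. \tag{9}$$

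The coefficients of $M_\alpha^4$ and of $M_\alpha^2M_\beta^2$ in Eq. (8) then show that

$$u_4+v_4=g(\tilde t)+O(u_0^2),\qquad u_4=u_0s^2m^3+O(u_0^2). \tag{10}$$

Finally, we set all $M_\alpha=M$, divide by $n$, and let $n\to0$. The sum over $\alpha\ne\beta$ becomes the factor $-1$, and Eqs. (8) and (9) give

$$v_{2k}=g_{2k}-4u_0s^2m^3\sum_{j=1}^{k-1}e_je_{k-j}+O(u_0^2).$$

By Eq. (10), this is Eq. (5). It contains only renormalized quantities, so the cutoff may be removed.

The shift (7) also determines the RG function $\gamma(u_4,v_4)$. Its definition can be written as $1/\gamma=\partial(1/s)/\partial t$, so it coincides with the Kouvel–Fisher effective index [15]. At $n=0$, Eq. (7) gives $1/s=(1+8u_0f_0'')/s_I(\tilde t)$, where the label $I$ refers to the pure model. We differentiate once more, using $\partial\tilde t/\partial t=1-8u_0f_0''$. The terms with $f_0''$ cancel, and Eq. (10) leads to

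$$\frac1\gamma=\frac1{\gamma_I(g)}+8\rho(g)\,u_4+O(u_4^2),\qquad \rho=\frac{f_0'''}{s^3m^3}. \tag{11}$$

At the pure fixed point $g^*$, with $t$ counted from its critical value, we have $s=\gamma_I/t$, $m=t^\nu/\xi_0$, and the singular part of $-f_0''$ is $A^+t^{-\alpha}$. Hence $\rho(g^*)=(R_\xi^+/\gamma_I)^3$, where $R_\xi^+=(\alpha A^+)^{1/3}\xi_0$ is the usual two-scale-factor ratio. At $g=0$ we have $\rho=1/32\pi$, and Eq. (11) reproduces the one-loop formula $1/\gamma=1-(2u_4+3v_4)/4\pi$.

Let us compare Eq. (5) with the diagrammatic calculations. The five-loop series of the pure model are [16, 17]

$$\begin{aligned}
\beta/g&=-1+1.4323945g-0.8668590g^2+1.0317658g^3-1.5850629g^4+2.988123g^5,\\
\eta&=0.0225158g^2+0.0026868g^3+0.0075615g^4-0.003942g^5,\\
g_6&=\tfrac9\pi g^3\big(1-\tfrac3\pi g+1.38996295g^2-2.50173246g^3+5.275903g^4\big),\\
g_8&=-\tfrac{81}{2\pi}g^4\big(1-\tfrac{65}{6\pi}g+7.77500131g^2-18.5837685g^3+48.16781g^4\big),\\
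g_{10}&=\tfrac{243}\pi g^5\big(1-\tfrac{20}\pi g+23.1841758g^2-74.2747105g^3+238.6138g^4\big).
\end{aligned} \tag{12}$$

Substitution into Eq. (4) gives

$$\begin{aligned}
e_2&=\tfrac9{4\pi}g^2(1-0.6366198g+0.7278148g^2-1.122964g^3+2.102726g^4),\\
e_3&=-\tfrac9{2\pi}g^3(3-8.116902g+15.123057g^2-31.51552g^3+73.4325g^4),\\
e_4&=\tfrac{81}{4\pi}g^4(5-26.41972g+82.73584g^2-235.1552g^3+686.022g^4).
\end{aligned} \tag{13}$$

In the original variables, Eq. (5) reads $v_{2k}=g_{2k}(v_4)+u_4a_{2k}(v_4)+O(u_4^2)$, with $a_{2k}=dg_{2k}/dg-4\sum_je_je_{k-j}$. We find

$$\begin{aligned}
a_6&=\tfrac9\pi v_4^2\,(2-3.183099v_4+6.222000v_4^2-13.88743v_4^3+34.8286v_4^4),\\
a_8&=-\tfrac{81}{2\pi}v_4^3\,\big(\tfrac83-13.47512v_4+39.72601v_4^2-115.7833v_4^3+352.201v_4^4\big),\\
a_{10}&=\tfrac{243}\pi v_4^4\,\big(\tfrac{10}3-29.07230v_4+133.6467v_4^2-513.428v_4^3+1913.50v_4^4\big).
\end{aligned} \tag{14}$$

The first four coefficients of $a_6$ coincide with those in Eq. (4) of [7], and the fifth is new. The first two coefficients of $a_8$ coincide with those in Eq. (3.12) of [10]. The third equals $-0.108052$ in the normalization of that paper, whose preprint has $-0.1080052$, apparently with a misprinted extra zero. The four- and five-loop terms of $a_8$ and $a_{10}$ are new. The five-loop terms of higher order in $u_4$ are not determined by this method.

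The practical advantage of Eq. (5) is that no resummation is needed near the pure fixed point. By Eq. (10), $m\,dg/dm=\beta(g)+O(u_4^2)$. The trajectory leading from the pure to the impurity fixed point therefore has $g=g^*+O(u_4^2)$, in agreement with [13]. At $g^*$ the $\beta$ function vanishes, and $e_k$ involves only known universal numbers.

The effect on the susceptibilities is seen most simply by applying Eq. (6) to the potential at fixed $H$. At $g^*$ we have $\chi_{2j}'=-p_js\chi_{2j}$ with $p_j=j+3(j-1)/(2-\eta)$, and the same steps give

$$X_{2k}=X_{2k}^I+4|u_4|\sum_{j=1}^{k-1}\binom{2k}{2j}p_j\,p_{k-j}\,X^I_{2j}X^I_{2k-2j}+O(u_4^2). \tag{15}$$

All the $X^I_{2j}$ are positive by the Lee–Yang theorem. Thus, to first order, impurities increase the amplitude of every nonlinear susceptibility.

For the pure model we take $g^*=0.9817(8)$ and $R_\xi^+=0.2659(4)$ [18]; $R_6^I=1.649(2)$, $R_8^I=0.871(14)$, and $R_{10}^I=-1.39(4)$ [19]; and $\gamma_I=1.2371$ and $\eta=0.0363$ [20]. We measure the disorder by $x=-u_4/g$, so that $v_4=g(1+x)$. Up to $O(x^2)$, Eqs. (5) and (11) become

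$$\begin{gathered}
R_6=R_6^I+\Big[\frac{4(1-2\eta)}{2-\eta}-2R_6^I\Big]x=1.649-1.409(4)\,x,\\
R_8=0.871-2.09(4)\,x,\qquad R_{10}=-1.39+3.2(2)\,x,\\
1/\gamma=0.8083-0.0780(4)\,x.
\end{gathered} \tag{16}$$

The errors in these slopes come only from the pure-model data. Eliminating $x$ gives relations between measurable quantities with no adjustable parameter.

At the impurity fixed point, $x$ is not small. The simulation [9] gives $x=0.753(13)$ and $g=1.029(8)$. The calculation of $R_6$ at this point is therefore a numerical estimate, unlike the identities above, and it requires the second-order terms. We write

$$(1+x)^2R_6=R_6^I(g)+4\kappa(g)\,x+N(g)\,x^2+\dots,\qquad\kappa=e_2/g. \tag{17}$$

Substituting $u_4=-xg$ and $v_4=(1+x)g$ into the four-loop series of [7], we obtain

$$\begin{aligned}
N&=-\tfrac9\pi g\,(1-0.91956g+0.95350g^2-1.26265g^3),\\
R_6\big|_{x=-1}&=\tfrac9\pi g\,(2-2.90016g+5.57973g^2-12.5233g^3).
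\end{aligned} \tag{18}$$

The second series refers to $v_4=0$ and $u_4>0$, where no coupling has the wrong sign. We use it to test the truncation in $x$.

Table 1 lists the Padé approximants for both series, constructed with the overall factor $g$ removed. For calibration, it also lists those for the four-loop truncations of $R_6^I$ and $4\kappa$, whose sums are known.

**Table 1.** Padé estimates at $g=g^*$

| Series | [1/1] | [1/2] | [2/1] | Known value |
|---|---|---|---|---|
| $R_6^I$ | 1.727 | 1.606 | 1.537 | 1.649 |
| $4\kappa$ | 1.984 | 1.882 | 1.839 | 1.889 |
| $-N$ | 1.554 | 1.501 | 1.397 | – |
| $R_6$ at $x=-1$ | 2.853 | 2.578 | 2.339 | – |

In both test cases, the true value lies between [1/2] and [1/1]. We accordingly take $N=-1.52(5)$. The coefficient of $x^2$ in $R_6$ at fixed $g^*$ is then $N-8\kappa+3R_6^I=-0.35(5)$. At $x=-1$, the resulting quadratic polynomial equals 2.71, in the middle of the interval 2.58–2.85 given by the last row. If the remainder is mainly cubic, this limits it to about 0.06 at $x=0.75$.

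The displacement of $g$ also contributes at second order. We write $g=g^*(1+cx^2)$, with $c=0.085(15)$ from the data of [9]. The approximants [1/1] and [1/2] give $g\,dR_6^I/dg=1.13(15)$. The four-loop series for $1/\gamma$ [3] similarly gives $g\,d\gamma_I^{-1}/dg\approx-0.16$. The coefficient of $x^2$ in that series is $-0.0253g^2+0.0226g^3-0.0089g^4$, which we estimate as $-0.009(4)$ from the approximants [1/1] and [0/1]. Along the trajectory, therefore,

$$R_6\approx1.649-1.409x-0.25(5)x^2,\qquad 1/\gamma\approx0.8083-0.0780x-0.023(5)x^2. \tag{19}$$

The end point can be located either by the measured $x$ or by the measured $\gamma$. Neither choice uses the zeros of the resummed $\beta$ functions or any six-point data for the impure model. The results are shown in Table 2.

**Table 2.** Estimates at the impurity fixed point

| Input | Order in $x$ | $x$ | $v_4^*$ | $R_6$ |
|---|---|---|---|---|
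| $x$ from [9] | 1 | 0.753 | – | 0.59 |
| | 2 | 0.753 | – | 0.45 |
| $\gamma$ from [5] | 1 | 0.803 | 1.77 | 0.52 |
| | 2 | 0.670 | 1.70 | 0.59 |

At first order, $\gamma$ and the pure-model data alone give $u_4^*=-0.79(3)$ and $v_4^*=1.77(3)$, against the measured $-0.775(13)$ and $1.804(8)$. The second-order result shows that such close agreement is partly accidental. Nevertheless, both orders put $v_4^*$ above the six-loop interval and nearer to the simulation.

As the final value we take the mean of the two second-order estimates. We add in quadrature their half-difference (0.07), the cubic remainder (0.06), and the errors of the coefficients (0.03) and of the input data (0.03). This gives

$$R_6=0.52\pm0.10,\qquad\text{or}\qquad r_6=0.65\pm0.13. \tag{20}$$

As is usual for resummed series, the error is an estimate and not a rigorous bound. The interval is less than half as wide as the field-theoretical intervals of [10] and slightly narrower than that of the direct simulation [9]. It differs from the latter by 1.3 combined errors, and the weighted mean of the two is $R_6=0.60(8)$.

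With $v_4^*=1.804(8)$, Eq. (20) corresponds to $v_6=1.7(3)$ and $X_6=17.5(3)\times10^3$. Impurities thus reduce $R_6$ about threefold and raise $X_6$ fourfold from its pure value $4.4\times10^3$. The smaller effect found in [7], $X_6=12.3\times10^3$, is explained by the fixed point used there, whose displacement was not covered by the error quoted for $v_6$. Indeed, at $u_4=-0.50$ and $v_4=1.53$ our second-order expansion gives $R_6=0.94$, close to the value 0.91 that follows from [7].

The derivation of Eqs. (5) and (11) also holds in dimension $d=2$. One replaces $m^3$ by $m^d$ and the square bracket in Eq. (4) by $d-k(d-2+\eta)$. Disorder is then marginally irrelevant, so the first order becomes asymptotically exact at $T_c$. The known law $\chi\propto t^{-7/4}|\ln t|^{7/8}$ [21] gives $1/\gamma\simeq4/7-2/(7|\ln t|)$, which fixes $u_4$ through Eq. (11). With $\rho=0.15903\,(4/7)^3$, $g^*=0.6124$, and $R_6^I=2.943$ [22], we obtain the universal leading corrections

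$$v_4\simeq0.6124+\frac{1.204}{|\ln t|},\qquad R_6\simeq2.943-\frac{4.83}{|\ln t|}. \tag{21}$$

Equations (16) and (21) can be tested in weakly disordered bulk samples and films, respectively, by measuring the nonlinear susceptibilities together with the effective index $\gamma$.
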